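# Homotopically Hausdorff Peano continua without generalized universal coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a two-dimensional Peano continuum that is strongly homotopically Hausdorff and has well-defined transfinite $\pi_1$-products, but admits no generalized universal covering. This answers Eda's problem negatively. A second two-dimensional Peano continuum is strongly homotopically Hausdorff but does not have well-defined transfinite $\pi_1$-products, which answers a question of Brazas. Both examples come from a realization theorem. Every analytic normal subgroup $N$ of the fundamental group of a Peano continuum is the kernel induced by an inclusion into another Peano continuum, and the larger continuum has each of these properties exactly when the smaller one has it relative to $N$.

## 1. Introduction

A *Peano continuum* is a compact, connected, locally connected metrizable space. Let $\mathbb E=\bigcup_{n\ge1}C_n$ be the Hawaiian earring, with wedge point $o$, and let $\ell_n$ be the loop going once around the circle $C_n$. If $A\subseteq[0,1]$ is closed and contains $0$ and $1$, its *gaps* are the components of $[0,1]\setminus A$.

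We study four properties of a path-connected metrizable space $X$.

- **(H)** $X$ is *homotopically Hausdorff*: no nontrivial element of any $\pi_1(X,x)$ has representatives in every neighbourhood of $x$.
- **(SH)** $X$ is *strongly homotopically Hausdorff* [8]: no essential loop is freely homotopic into every neighbourhood of a single point.
- **(π)** $X$ has *well-defined transfinite $\pi_1$-products*: any maps $\varphi,\psi:(\mathbb E,o)\to(X,x)$ with $\varphi\ell_n\simeq\psi\ell_n$ for all $n$ induce the same homomorphism on $\pi_1$.
- **(Π)** $X$ has *well-defined transfinite $\Pi_1$-products*: two paths are path-homotopic whenever they agree on a closed set $A\supseteq\{0,1\}$ and are path-homotopic over the closure of each gap of $A$.

A *generalized universal covering* [11] is a map $\widetilde X\to X$, with $\widetilde X$ simply connected and locally path-connected, through which based maps from simply connected, locally path-connected spaces lift uniquely. By [1, Theorem 1.2] and [4],

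$$X\text{ has a generalized universal covering}\iff(\Pi)\implies(\pi)\implies(\mathrm H).\tag{1}$$

Clearly (SH) also implies (H).

### Previous results

Fischer and Zastrow [11] showed that one-dimensional continua and planar sets have generalized universal coverings. Virk and Zastrow [16] found a homotopically Hausdorff space without one. Brazas [1, Theorem 1.1] refined this to a locally path-connected metric space satisfying (π) but not (Π). Neither example is a Peano continuum.

Brazas also proved that (H) is equivalent to well-definedness of products over scattered linear orders [2], and that (π) and (Π) are equivalent when the set of wild points is scattered [3]. Brazas and Fischer [4] separated the subgroup-relative forms of (H) and (π), but only for a non-normal subgroup.

To my knowledge, the following two problems have remained open.

**Problem 1** (Eda; see the final remark of [1]). Does every homotopically Hausdorff Peano continuum admit a generalized universal covering?

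**Problem 2** ([2]; see also [1, §1] and [3, §3]). Does well-definedness of scattered $\pi_1$-products imply well-definedness of transfinite $\pi_1$-products? For metrizable spaces, this asks whether (H) implies (π).

### New results

Both answers are negative.

**Theorem A.** *There is a two-dimensional Peano continuum that satisfies* (SH) *and* (π) *but not* (Π). *In particular, it is homotopically Hausdorff and admits no generalized universal covering.*

**Theorem B.** *There is a two-dimensional Peano continuum that satisfies* (SH) *but not* (π).

Theorem A strengthens [1, Theorem 1.1] from metric spaces to Peano continua. Theorem B is new even without compactness. Together they show that neither one-way implication in (1) reverses for Peano continua. By [11], dimension two is the least possible.

Both theorems follow from a general result. Following Corson [9], call a subset of $\pi_1(W,w_0)$ *analytic* if the loops representing its elements form an analytic subset of the loop space, with the uniform topology. The four properties have versions for pairs $(W,N)$ with $N$ normal in $\pi_1(W)$, defined in Section 2.

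**Theorem C.** *Let $W$ be a Peano continuum and $N$ an analytic normal subgroup of $\pi_1(W,w_0)$. There is a Peano continuum $X\supseteq W$ such that:*

1. *$2\le\dim X\le\max\{2,\dim W+1\}$;*
2. *the kernel of $\pi_1(W,w_0)\to\pi_1(X,w_0)$ is $N$;*
3. *for each of* (H), (SH), (π), (Π), *the space $X$ has the property if and only if the pair $(W,N)$ has it.*

Analyticity is necessary for conclusion 2, by Lemma 2.2.

### Method

The example in [1] is obtained by attaching a 2-cell for each generator of a normal subgroup. This destroys compactness, so we kill $N$ differently.

We first place the loops of $N$ in a compact one-dimensional space having no other simple closed curves (Section 3). Adding arcs gives a Peano continuum $M$ and maps $\mathbb E\xleftarrow{g}M\xrightarrow{f}W$ such that $f_\#(\ker g_\#)$ normally generates $N$ (Section 4). The space $X$ is the double mapping cylinder of $\mathbb E\leftarrow M\to\mathbb E\times W$ (Section 5). The extra factor $\mathbb E$ makes $\pi_1(X)$ an amalgam with injective edge maps, which lets us control all small loops. Sections 6 and 7 construct the two subgroups we need.

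Some ingredients have precedents. Adding a null sequence of arcs to obtain local connectedness is a standard device; see [8]. Wu [17], building on work of Becker, encodes analytic equivalence relations in homotopy of loops. The pullback to a tree in Section 4 is related to the tree-graded spaces of Brazas and Kent [5]. Section 6 modifies the subgroup used in [1], and Section 7 uses Fox derivatives [12].

## 2. Preliminaries

Write $\mathbb S=\mathbb R/\mathbb Z$, and let $\mathcal C\subseteq[0,1]$ be the middle-third Cantor set. Put

$$G=\pi_1(\mathbb E,o),\qquad \mathbb E_m=\bigcup_{n\ge m}C_n,\qquad G_m=\pi_1(\mathbb E_m,o)\le G .$$

A *dendrite* is a Peano continuum containing no simple closed curve; we allow a single point. Dendrites are contractible and uniquely arcwise connected. We use three standard facts.

- **(E1)** An element of $G$ killed by every retraction $\mathbb E\to C_1\cup\dots\cup C_m$ collapsing the other circles is trivial [6].
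- **(E2)** For a finite set $F$ of indices, $G$ is the free product of the free group on $\{[\ell_n]:n\in F\}$ and $\pi_1(\bigcup_{n\notin F}C_n)$. The same holds for each $\mathbb E_m\cong\mathbb E$.
- **(E3)** A null-homotopic map $\mathbb S\to\mathbb E$ factors as $\mathbb S\to T\xrightarrow{h}\mathbb E$, where $T$ is a dendrite and $h$ is constant on no arc.

The factorization through a dendrite in (E3) is [7, Theorem 3.7]. To obtain the last condition, take the monotone-light factorization of $h$ and use that monotone images of dendrites are dendrites [14, Chapter XIII].

### Relative properties

Let $V$ be path-connected and metrizable, and let $N$ be normal in $\pi_1(V)$. By normality, $N$ determines a subgroup at every base point, also written $N$. A loop *lies in $N$* if its class does. This depends only on its free homotopy class.

Write $\alpha\sim\beta$ if the paths $\alpha,\beta$ have the same endpoints and $\alpha\cdot\beta^-$ lies in $N$. This equivalence relation is compatible with concatenation and cancellation. The *$N$-class* of a loop is the conjugacy class it determines in $\pi_1(V)/N$. Loops $\delta_k$ *shrink to $v$* if every neighbourhood of $v$ contains all but finitely many of them.

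The properties of the pair $(V,N)$ are as follows.

- **(H)** If loops $\delta_k$ based at $v$ shrink to $v$ and $\delta_k\sim\delta_1$ for all $k$, then they lie in $N$.
- **(SH)** If loops $\delta_k$ shrink to a point and all have the same $N$-class, then they lie in $N$.
- **(π)** If $\varphi,\psi:(\mathbb E,o)\to(V,v)$ satisfy $\varphi\ell_n\sim\psi\ell_n$ for all $n$, then $\varphi\gamma\sim\psi\gamma$ for every loop $\gamma$ at $o$.
- **(Π)** If paths $\alpha,\beta$ agree on a closed set $A\supseteq\{0,1\}$ and $\alpha|_{[a,b]}\sim\beta|_{[a,b]}$ for every gap $(a,b)$ of $A$, then $\alpha\sim\beta$.

For $N=1$ these are the properties of Section 1. For general normal $N$, (H), (π) and (Π) are the relative properties of [1, 4].

**Lemma 2.1.**

(a) *Each of the four properties passes from $(V,N)$ to $(U,u_\#^{-1}(N))$, for any map $u:U\to V$ of path-connected metrizable spaces.*

(b) *If all pairs $(V,N_i)$ have one of the four properties, then $(V,\bigcap_iN_i)$ has it.*

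(c) *Fix one of* (H), (π), (Π). *Suppose $V$ is covered by path-connected open sets $U$ such that $U$, paired with the preimage of $N$ in $\pi_1(U)$, has this property. Then $(V,N)$ has it.*

(d) *The pair $(\mathbb E,1)$ has all four properties.*

*Proof.* Parts (a) and (b) follow directly from the definitions.

(c) For (H), choose $U$ containing $v$ and discard the finitely many $\delta_k$ not contained in $U$.

For (π), choose $U\ni v$ and $m$ with $\varphi(\mathbb E_m)\cup\psi(\mathbb E_m)\subseteq U$. The two induced homomorphisms $G\to\pi_1(V,v)/N$ agree on $G_m$, by the property for $U$. They also agree on each $[\ell_n]$, so they are equal by (E2).

For (Π), call points $s\le t$ of $A$ equivalent if $\alpha|_{[s,t]}\sim\beta|_{[s,t]}$. By concatenation and cancellation, this defines an equivalence relation on $A$. Each $t\in A$ has an interval neighbourhood that both paths map into a single $U$. By the property for $U$, the equivalence classes are therefore open in $A$, and hence also closed.

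Let $t$ be the largest point equivalent to $0$. If $t<1$, then $t$ is either the left endpoint of a gap or a limit from the right of points of $A$. In both cases $t$ is equivalent to a larger point, a contradiction. So $t=1$.

(d) A finite wedge of circles is covered by contractible open sets, so it has (H), (π) and (Π) by (c). It has (SH) because all sufficiently small loops in it are null-homotopic. Now apply (a), (b) and (E1). ∎

### Analytic sets

Analytic subsets of Polish spaces include the Borel sets. They are closed under countable unions and intersections, finite Cartesian products, and continuous images and preimages. Every nonempty analytic set is a continuous image of the Baire space $\mathcal N=\mathbb N^{\mathbb N}$. See [13, §14].

**Lemma 2.2.** *In fundamental groups of Polish spaces, singletons are analytic. Analytic subsets are closed under countable unions and intersections, inversion, products $BB'$, taking the set of all conjugates, and images and preimages under homomorphisms induced by based maps.*

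*Proof.* The based loops form a Polish space, and so do the path homotopies between based loops. The two maps sending a homotopy to its ends are continuous.

Let $\mathcal A$ be an analytic set of loops. Take its preimage under one end map, and then the image under the other. This gives the set of all loops homotopic to a member of $\mathcal A$. Hence $\{[\alpha]:\alpha\in\mathcal A\}$ is analytic. The assertions now follow from the closure properties above, because concatenation, reversal and composition with a fixed map are continuous operations on loops. ∎

## 3. A compactum with prescribed simple closed curves

**Proposition 3.1.** *Let $W$ be a compact metric space and $\gamma:\mathcal N\times\mathbb S\to W$ a map. There are a one-dimensional compact metric space $Z$, a continuous injection $e:\mathcal N\times\mathbb S\to Z$, and a map $f:Z\to W$ with $fe=\gamma$, such that the simple closed curves in $Z$ are exactly the circles*

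$$S_p=e(\{p\}\times\mathbb S),\qquad p\in\mathcal N .$$

*Each $S_p$ has diameter at least $1/2$.*

We will compactify $\mathcal N\times\mathbb S$ without creating new circles. The next lemma codes each circle by a periodic word. A 2-adic counter in the word prevents limits of longer and longer words from being periodic.

**Lemma 3.2.** *Let $(Y,d)$ be a compact metric space, $e:\mathcal N\times\mathbb S\to Y$ a map, $r:\mathcal N\to\mathbb N$ a locally constant function, and $\varepsilon>0$. There are a one-dimensional compact metrizable space $\Sigma$ and a map $\sigma:\mathcal N\times\mathbb S\to\Sigma$ with the following properties.*

(i) *If $(y,s)$ and $(y',s)$ both lie in the closure of the image of $(e,\sigma)$, then $d(y,y')\le2\varepsilon$.*

(ii) *Suppose $\sigma(p^k,\theta_k)\to s$ and $r(p^k)\to\infty$. Then every map $c:\mathbb S\to\Sigma$ with $c(0)=s$ satisfies $c(\theta)=c(\theta+\frac12)$ for some $\theta$.*

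*Proof.* Choose a finite set $F\subseteq Y$ whose open $\varepsilon$-balls cover $Y$. For each $p$, the Lebesgue number lemma gives an integer $n\ge r(p)$ and a $2^n$-periodic sequence $(a_i)_{i\in\mathbb Z}$ in $F$ such that

$$d\big(e(p,t/2^n),a_i\big)<\varepsilon\qquad\text{whenever }t\in\mathbb R,\ |t-i|\le1.\tag{2}$$

By compactness, the same $n$ and $(a_i)$ work on a clopen neighbourhood of $p$. Take a countable cover by such neighbourhoods and make it disjoint. We obtain choices $n(p)$ and $(a_i(p))_i$ that are constant on each member of a clopen partition of $\mathcal N$.

Let $\mathbb Z_2$ be the compact group of 2-adic integers. Put $\Lambda=(F\times\mathbb Z_2)^{\mathbb Z}$, a Cantor set, with shift $(\tau x)_i=x_{i+1}$. Let $\Sigma$ be the mapping torus

$$\Sigma=(\Lambda\times\mathbb R)\big/\big((x,t+1)\sim(\tau x,t)\big).$$

It is compact and metrizable. The quotient map $(x,t)\mapsto[x,t]$ is a covering map, so $\dim\Sigma=1$.

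Let $z_i(p)\in\{0,\dots,2^{n(p)}-1\}\subseteq\mathbb Z_2$ be the residue of $i$ modulo $2^{n(p)}$. Define

$$x(p)=\big(a_i(p),z_i(p)\big)_{i\in\mathbb Z},\qquad \sigma(p,\theta)=\big[x(p),\,2^{n(p)}\theta\big].$$

The map $\sigma$ is well defined because $x(p)$ is $2^{n(p)}$-periodic. It is continuous because $x(p)$ and $n(p)$ are locally constant.

(i) Write $s=[x,t]$ with $|t|<1$, and let $a$ be the $F$-coordinate of $x_0$. The set

$$U=\{[x',t']:|t'|<1\text{ and }x'_0\text{ has }F\text{-coordinate }a\}$$

is an open neighbourhood of $s$. Suppose $\sigma(p,\theta)\in U$, and represent $\theta$ by a real number. Then some integer $i$ satisfies $|2^{n(p)}\theta-i|<1$ and $a_i(p)=a$. By (2), $d(e(p,\theta),a)<\varepsilon$. Passing to limits gives $d(y,a)\le\varepsilon$ and $d(y',a)\le\varepsilon$.

(ii) Write $\sigma(p^k,\theta_k)=[x^k,t_k]$, where $t_k\in[0,1]$ and $x^k$ is a shift of $x(p^k)$. After passing to a subsequence, $(x^k,t_k)\to(x,t)$, and $s=[x,t]$.

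Consecutive $\mathbb Z_2$-coordinates of $x^k$ increase by $1$ modulo $2^{n(p^k)}$, and $n(p^k)\to\infty$. Thus consecutive $\mathbb Z_2$-coordinates of $x$ increase by exactly $1$. It follows that $\tau^ix\ne x$ for all $i\neq0$, so the quotient map is injective on $\{x\}\times\mathbb R$.

Lift the loop $c$ to a path starting at $(x,t)$. Since $\Lambda$ is totally disconnected, the lift stays in $\{x\}\times\mathbb R$. By injectivity it is a loop. Hence $c(\theta)=[x,\tilde c(\theta)]$ for a map $\tilde c:\mathbb S\to\mathbb R$. The function $\tilde c(\theta)-\tilde c(\theta+\frac12)$ takes opposite values at $0$ and $\frac12$, so it vanishes somewhere. ∎

*Proof of Proposition 3.1.* Let $K=(\mathbb N\cup\{\infty\})^{\mathbb N}$. This is a totally disconnected compact metrizable space containing $\mathcal N$ as a subspace. Fix a metric on $K$, give $\mathbb S$ its usual metric of diameter $1/2$, and give products the supremum metric. Set

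$$Y_0=K\times\mathbb S\times W,\qquad e_0(p,\theta)=(p,\theta,\gamma(p,\theta)).$$

Given $e_{j-1}:\mathcal N\times\mathbb S\to Y_{j-1}$, apply Lemma 3.2 to it with $r_j(p)=p_1+\dots+p_j$ and $\varepsilon=2^{-j-1}$. Call the result $(\Sigma_j,\sigma_j)$. Give $\Sigma_j$ a metric of diameter at most $2^{-j}$, and put $Y_j=Y_{j-1}\times\Sigma_j$ and $e_j=(e_{j-1},\sigma_j)$.

Let $Z$ be the closure of the image of the continuous injection

$$e=(e_0,\sigma_1,\sigma_2,\dots):\mathcal N\times\mathbb S\to Y_0\times\prod_{j\ge1}\Sigma_j .$$

The supremum metric induces the product topology, so $Z$ is compact. Let $f:Z\to W$ and $s_j:Z\to\Sigma_j$ be the coordinate projections. Then $fe=\gamma$, and the $\mathbb S$-coordinate shows that $\operatorname{diam}S_p\ge1/2$.

Every fibre of $s_j$ has diameter at most $2^{-j}$. Indeed, property (i) controls the coordinates in $Y_{j-1}$, and the later factors have smaller diameter. A compact metric space that maps to one-dimensional compacta with arbitrarily small fibres has dimension at most one [10, §1.10]. Hence $\dim Z=1$.

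Now let $c:\mathbb S\to Z$ be an embedding. Its $K$-coordinate is a constant $p$. Suppose $p_i=\infty$ for some $i$, and write $c(0)=\lim_k e(p^k,\theta_k)$. For each $j\ge i$ we have $r_j(p^k)\to\infty$. By (ii), $s_jc$ identifies two antipodal points, so

$$\min_\theta d\big(c(\theta),c(\theta+\tfrac12)\big)\le2^{-j}\qquad\text{for all }j\ge i .$$

This contradicts the injectivity of $c$. Therefore $p\in\mathcal N$.

Finally, suppose $z=\lim_ke(p^k,\theta_k)$ has $K$-coordinate $p\in\mathcal N$ and $\mathbb S$-coordinate $\theta$. Then $(p^k,\theta_k)\to(p,\theta)$ in $\mathcal N\times\mathbb S$, so $z=e(p,\theta)$. Thus $c(\mathbb S)\subseteq S_p$. Both sets are circles, so they are equal. ∎

## 4. Analytic normal subgroups as images of kernels

**Lemma 4.1.** *Let $P$ be a path-connected metric space in which every simple closed curve has diameter at least $\delta>0$. Then the simple closed curves normally generate $\pi_1(P)$.*

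*Proof.* Every Peano subcontinuum of $P$ of diameter less than $\delta$ is a dendrite. Cut a given loop into finitely many paths of diameter less than $\delta/2$. Each is path-homotopic, within its image, to a constant or injective path. So the loop is null-homotopic or is homotopic into a connected finite union $\Gamma$ of arcs, each of diameter less than $\delta/2$.

If two of these arcs meet, their union is a dendrite, so their intersection is a point or a common subarc. Adding the arcs one at a time, we see that $\Gamma$ is a finite graph. The fundamental group of a finite graph is normally generated by its simple closed curves. ∎

**Proposition 4.2.** *Let $W$ be a Peano continuum and $N$ an analytic normal subgroup of $\pi_1(W,w_0)$. There are a one-dimensional Peano continuum $M$ and based maps $f:M\to W$ and $g:M\to\mathbb E$ such that $N$ is the normal closure of $f_\#(\ker g_\#)$.*

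*Proof.* Choose a continuous surjection $p\mapsto\gamma_p$ from $\mathcal N$ onto the set of loops at $w_0$ lying in $N$. Apply Proposition 3.1 to $\gamma(p,\theta)=\gamma_p(\theta)$, obtaining $Z$, $e$ and $f$.

*The space $M$.* Choose a continuous surjection $u:\mathcal C\to Z$ and form the adjunction space

$$M=Z\cup_u[0,1].$$

It is compact, metrizable and a continuous image of $[0,1]$, so it is a Peano continuum. It contains $Z$ as a closed subspace, with complement homeomorphic to $[0,1]\setminus\mathcal C$. By the countable closed sum theorem, $\dim M=1$. Take any point $e(p,0)$ as base point $m_0$.

*The maps.* Extend $fu:\mathcal C\to W$ over each gap by a path. Since $W$ is uniformly locally path-connected, these paths can be chosen with diameters tending to zero. The extension to $[0,1]$ is then continuous, and it defines an extension $f:M\to W$. Let

$$g:M\to M/Z\cong[0,1]/\mathcal C\cong\mathbb E$$

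be the quotient map. Thus $g^{-1}(o)=Z$, and $g$ is injective on $M\setminus Z$.

*The kernel.* Each circle $S_p$ is collapsed by $g$ and is mapped to $\gamma_p$ by $f$. Hence the normal closure of $f_\#(\ker g_\#)$ contains $N$.

Conversely, let $\lambda:\mathbb S\to M$ be a loop with $g\lambda$ null-homotopic. We must show that $f\lambda$ lies in $N$. By (E3), write $g\lambda=hk$, where $k:\mathbb S\to T$, the space $T$ is a dendrite, and $h:T\to\mathbb E$ is constant on no arc. Let

$$P=(\lambda,k)(\mathbb S)\subseteq M\times T .$$

Every $(m,t)\in P$ satisfies $g(m)=h(t)$. Consequently,

$$\text{if }h(t)\ne o,\text{ then at most one point of }P\text{ lies over }t.\tag{3}$$

Let $J\subseteq P$ be a simple closed curve. Suppose two of its points lie over distinct points $t_1,t_2\in T$. They divide $J$ into two arcs, and the projection of each contains the arc $[t_1,t_2]$ of $T$. Since $h$ is not constant on $[t_1,t_2]$, some interior point $t$ of this arc has $h(t)\ne o$. Each of the two arcs of $J$ has an interior point over $t$, contradicting (3).

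So $J$ lies over a single point $t$, and (3) forces $h(t)=o$. Hence $J\subseteq Z\times\{t\}$, and $J=S_p\times\{t\}$ for some $p$.

Since $Z$ is compact, the diameters of the circles $S_p$ are bounded away from zero in any compatible metric on $M$. Lemma 4.1 therefore applies to $P$. The map $P\to W$, $(m,t)\mapsto f(m)$, sends every simple closed curve to a loop in $N$, and so it sends every loop to a loop in $N$. Applying this to the loop $(\lambda,k)$ shows that $f\lambda$ lies in $N$. ∎

## 5. Proof of Theorem C

Take $M,f,g$ from Proposition 4.2. Define

$$X=\Big(\mathbb E\ \sqcup\ (M\times[0,1])\ \sqcup\ (\mathbb E\times W)\Big)\Big/\!\sim,\qquad (m,0)\sim g(m),\quad (m,1)\sim(g(m),f(m)).$$

Identify $W$ with $\{o\}\times W\subseteq\mathbb E\times W$.

**Topology.** As a double mapping cylinder of maps between continua, $X$ is compact, connected and metrizable. It is locally connected because it is a quotient of a locally connected space.

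The space $X$ is the union of the closed sets $\mathbb E$, $\mathbb E\times W$ and $M\times[1/n,1-1/n]$ for $n\ge2$. The product and countable closed sum theorems [10, §1.5] give $\dim X\le\max\{2,\dim W+1\}$. Since $X$ contains a disc, $\dim X\ge2$. This proves conclusion 1.

**The fundamental group.** Cover $X$ by the path-connected open sets

$$U_0=\mathbb E\cup(M\times(0,1)),\qquad U_1=(M\times(0,1))\cup(\mathbb E\times W).$$

They deformation retract to $\mathbb E$ and $\mathbb E\times W$, and their intersection is $M\times(0,1)$.

Let $R:X\to\mathbb E$ be the identity on $\mathbb E$, the map $(m,t)\mapsto g(m)$ on the cylinder, and the first projection on $\mathbb E\times W$. Let $\omega:U_1\to W$ be the retraction to $\mathbb E\times W$ followed by the second projection. Then $R|_{U_0}:U_0\to\mathbb E$ and $(R,\omega):U_1\to\mathbb E\times W$ are homotopy equivalences.

Identify base points along $\{m_0\}\times[0,1]$. By van Kampen's theorem, $\pi_1(X)$ is the pushout of

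$$G\xleftarrow{\ g_\#\ }\pi_1(M)\xrightarrow{\ (g_\#,f_\#)\ }G\times\pi_1(W).$$

Put $L=\ker g_\#$, $D=\pi_1(M)/L$ and $Q=\pi_1(W)/N$. The left map kills $L$, so the pushout kills $1\times f_\#(L)$. By Proposition 4.2, the normal closure of this subgroup in $G\times\pi_1(W)$ is $1\times N$. The pushout is therefore the same as that of

$$G\longleftarrow D\longrightarrow G\times Q .$$

The left map is injective. So is the right map, because its first coordinate is the left map. Hence

$$\pi_1(X)\cong G*_D(G\times Q)\tag{4}$$

is an amalgamated free product, and both factors embed in it [15, Chapter I, §1]. Thus

$$\ker\big(\pi_1(U_0)\to\pi_1(X)\big)=1,\qquad \ker\big(\pi_1(U_1)\to\pi_1(X)\big)=1\times N.\tag{5}$$

This proves conclusion 2.

**From $X$ to $(W,N)$.** If $X$ has one of the four properties, then $(W,N)$ has it by conclusion 2 and Lemma 2.1(a).

**From $(W,N)$ to $X$: properties (H), (π) and (Π).** Suppose $(W,N)$ has one of these three properties. By Lemma 2.1(d), $(\mathbb E,1)$ has it too.

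The trivial subgroup of $\pi_1(U_0)$ is the preimage of $1\le G$ under $(R|_{U_0})_\#$. The subgroup $1\times N$ of $\pi_1(U_1)$ is the intersection of $\ker(R|_{U_1})_\#$ and $\omega_\#^{-1}(N)$. By Lemma 2.1(a) and (b), both $(U_0,1)$ and $(U_1,1\times N)$ have the property. By (5) and Lemma 2.1(c), so does $X$.

**From $(W,N)$ to $X$: property (SH).** Suppose $(W,N)$ has (SH). Assume, for a contradiction, that $\delta_k$ are mutually freely homotopic essential loops in $X$ shrinking to a point $x$. Since $\mathbb E$ has (SH), all the loops $R\delta_k$ are null-homotopic.

If $x\in U_0$, then $\delta_k$ lies in $U_0$ for large $k$. It is then null-homotopic, because $R|_{U_0}$ is a homotopy equivalence. So $x\in U_1$, and we may assume that all $\delta_k$ lie in $U_1$.

Let $q_k\in Q$ represent the $N$-class of $\omega\delta_k$. In (4), the loop $\delta_k$ represents the conjugacy class of $(1,q_k)\in G\times Q$. The elements $(1,q_k)$ are thus nontrivial and mutually conjugate in $\pi_1(X)$.

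Consider the Bass–Serre tree of (4) [15, Chapter I, §4], and let $v$ be its base vertex with stabilizer $G\times Q$. The homomorphism $R_\#$ is injective on $D$, and hence on every edge stabilizer. It kills $(1,q_k)$, so $(1,q_k)$ fixes no edge. Therefore $v$ is the only vertex fixed by $(1,q_k)$.

Any element conjugating $(1,q_1)$ to $(1,q_k)$ must consequently fix $v$, and so belongs to $G\times Q$. Hence the $q_k$ are conjugate in $Q$. The loops $\omega\delta_k$ thus have the same $N$-class, and they shrink to $\omega(x)$. Property (SH) for $(W,N)$ gives $q_k=1$, a contradiction. ∎

## 6. Proof of Theorem A

We use the one-dimensional planar Peano continuum $\mathbb W$ of [1, 4]. It is the union of $[0,1]\times\{0\}$ and, for each gap $I=(a,b)$ of $\mathcal C$, the upper semicircle with diameter $[a,b]\times\{0\}$.

For a loop $\gamma$ in $\mathbb W$, let $w_I(\gamma)$ be its winding number about the points of the open half-disc over $I$. This is invariant under free homotopy in $\mathbb W$ and additive under concatenation. Put

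$$s(\gamma)=\{\inf I: w_I(\gamma)\ne0\}\subseteq\mathcal C,\qquad N_1=\{[\gamma]:s(\gamma)\text{ is nowhere dense in }\mathcal C\}.$$

Finite unions of nowhere dense sets are nowhere dense. So $N_1$ is a subgroup of $\pi_1(\mathbb W)$. It contains the commutator subgroup and is therefore normal.

**Proposition 6.1.** *The subgroup $N_1$ is analytic. The pair $(\mathbb W,N_1)$ has* (SH) *and* (π) *but not* (Π).

*Proof.* *Analyticity.* The set $s(\gamma)$ is nowhere dense exactly when every nonempty clopen $U\subseteq\mathcal C$ contains a nonempty clopen $U'$ with $s(\gamma)\cap U'=\emptyset$. Each $w_I$ is locally constant on the loop space, so the condition $s(\gamma)\cap U'=\emptyset$ is closed. There are only countably many clopen subsets of $\mathcal C$. Hence the loops lying in $N_1$ form a Borel set.

*Property* (SH). Let loops $\delta_k$ have the same $N_1$-class and shrink to $(x,y)$. Given $\varepsilon>0$, choose $k$ so that $\delta_k$ lies in the strip $[x-\varepsilon,x+\varepsilon]\times\mathbb R$. Its winding number about every point outside the strip is zero, so $s(\delta_k)\subseteq[x-\varepsilon,x+\varepsilon]$.

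The set $\{\inf I:w_I(\delta_1)\neq w_I(\delta_k)\}$ is nowhere dense in $\mathcal C$. Hence $s(\delta_1)\setminus[x-\varepsilon,x+\varepsilon]$ is nowhere dense for every $\varepsilon>0$. Since $\mathcal C$ has no isolated points, $s(\delta_1)$ is nowhere dense. So $\delta_1$, and with it every $\delta_k$, lies in $N_1$.

*Property* (π). This is an instance of a result in [4]; we include the argument. Let $\varphi,\psi:(\mathbb E,o)\to(\mathbb W,v)$ satisfy $\varphi\ell_n\sim\psi\ell_n$ for all $n$. Since $\pi_1(\mathbb W,v)/N_1$ is abelian, the formula

$$\chi(z)=\varphi_\#(z)\psi_\#(z)^{-1}N_1$$

defines a homomorphism on $G$. It kills each $[\ell_n]$, so (E2) gives $\chi(G)=\chi(G_m)$ for every $m$. Each value of $\chi$ is therefore represented by loops at $v$ shrinking to $v$. By (SH), $\chi$ is trivial.

*Failure of* (Π). Let $\beta(t)=(t,0)$, and let $\alpha(t)$ be the highest point of $\mathbb W$ with first coordinate $t$. These paths agree on $\mathcal C$. Over each gap they form a loop with just one nonzero winding number, and this loop lies in $N_1$. But $s(\alpha\cdot\beta^-)$ contains the left endpoint of every gap, so it is dense in $\mathcal C$. Thus $\alpha\not\sim\beta$. ∎

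Theorem C applied to $(\mathbb W,N_1)$ gives a two-dimensional Peano continuum with (SH) and (π) but not (Π). By (1), it has no generalized universal covering. This proves Theorem A. ∎

The subgroup used in [1] requires the gaps with nonzero winding number to form a scattered order. We use nowhere density instead because it is a Borel condition.

## 7. Proof of Theorem B

We work in $G=\pi_1(\mathbb E,o)$. Put $y_n=[\ell_{2n-1}]$. Let $\rho:G\to G$ be induced by the retraction that collapses all odd-numbered circles. Then $\rho(y_n)=1$ and $\rho(G_m)\subseteq G_m$.

Let $B_0$ be the normal closure of $\{y_n:n\ge1\}$. For $m\ge1$, let $B_m$ be the set of all conjugates in $G$ of elements of $G_m\cap\ker\rho$. Define

$$N(\varepsilon)=\bigcup\Big\{B_0B_{m_1}\cdots B_{m_k}\ :\ k\ge0,\ m_i\ge1,\ \sum_{i=1}^k\frac1{m_i}<\varepsilon\Big\},\qquad N_2=\bigcap_{j\ge1}N(1/j).$$

Each $N(\varepsilon)$ is closed under inversion and conjugation, and $N(\varepsilon)N(\varepsilon')\subseteq N(\varepsilon+\varepsilon')$. Hence $N_2$ is a normal subgroup, and

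$$B_0\le N_2\le\ker\rho .$$

By Lemma 2.2, all the sets $B_m$ and $N(\varepsilon)$ are analytic, and so is $N_2$.

**Proposition 7.1.** *The pair $(\mathbb E,N_2)$ has* (SH).

*Proof.* Since $\mathbb E$ is locally contractible away from $o$, we need only consider loops shrinking to $o$. Let $z\in G$ represent their common $N_2$-class.

For each $m$, some neighbourhood of $o$ deformation retracts onto $\mathbb E_m$. We may therefore write

$$z=\nu_m\,u_mh_mu_m^{-1},\qquad \nu_m\in N_2,\quad u_m\in G,\quad h_m\in G_m .$$

Then $\rho(z)$ is conjugate to $\rho(h_m)\in G_m$ for every $m$. By (E1), $\rho(z)=1$, and hence $\rho(h_m)=1$ for every $m$. Thus $z\in N_2B_m\subseteq N(2/m)$ for every $m$, so $z\in N_2$. ∎

**Proposition 7.2.** *The pair $(\mathbb E,N_2)$ does not have* (π).

*Proof.* Enumerate the dyadic rationals in $(0,1)$ by

$$d_n=\frac{2i-1}{2^j}\qquad\text{for }n=2^{j-1}+i-1,\quad j\ge 1,\quad 1\le i\le2^{j-1}.$$

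Every multiple of $2^{-j}$ in $(0,1)$ then has index less than $2^j$.

Let $\ell_\tau$ be the dense concatenation used in [1, 4]. It maps $\mathcal C$ to $o$, and traverses $\ell_n$ on the gap where the Cantor function has value $d_n$. Write

$$[\ell_\tau]=t_n[\ell_n]t_n',$$

where $t_n$ and $t_n'$ are the classes of the parts before and after that gap.

Define based maps $\varphi,\psi:\mathbb E\to\mathbb E$ by $\varphi\ell_n=\ell_{2n-1}\cdot\ell_{2n}$ and $\psi\ell_n=\ell_{2n}$. Since $y_n\in N_2$, we have $\varphi\ell_n\sim\psi\ell_n$ for all $n$. Also $\rho\varphi_\#=\psi_\#$. It suffices to prove that

$$z=\varphi_\#[\ell_\tau]\,\big(\psi_\#[\ell_\tau]\big)^{-1}$$

does not belong to $N(1/4)$.

*Step 1: Fox derivatives.* By (E2), $G=\langle y_n\rangle*G^{(n)}$, where $G^{(n)}$ is the fundamental group of the union of all circles other than $C_{2n-1}$. Let $G$ act on its integral group ring $\mathbb ZG$ by left multiplication. Define a homomorphism $G\to\mathbb ZG\rtimes G$ by

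$$y_n\mapsto(1,1),\qquad h\mapsto(0,\rho(h))\quad\text{for }h\in G^{(n)}.$$

Its second coordinate is $\rho$. Its first coordinate is a function $\partial_n:G\to\mathbb ZG$ satisfying

$$\partial_n(uh)=\partial_nu+\rho(u)\,\partial_nh,\qquad \partial_ny_n=1,\qquad \partial_n(G^{(n)})=0 .$$

These identities have three consequences.

- (a) $\partial_n$ is additive on $\ker\rho$, and $\partial_n(uhu^{-1})=\rho(u)\,\partial_nh$ for $h\in\ker\rho$.
- (b) If $b\in B_0$, then $\partial_nb=0$ for all but finitely many $n$. This follows from (a), since $b$ is a finite product of conjugates of elements $y_i^{\pm1}$.
- (c) $\partial_n(G_m)\subseteq\mathbb ZG_m$. Indeed, $\rho(G_m)\subseteq G_m$, and by (E2) the group $G_m$ is generated by $G_m\cap G^{(n)}$, together with $y_n$ if $2n-1\ge m$.

In the factorization

$$z=\varphi_\#(t_n)\cdot y_n\cdot\Big([\ell_{2n}]\,\varphi_\#(t_n')\,(\psi_\#[\ell_\tau])^{-1}\Big),$$

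the first and third factors belong to $G^{(n)}$. Hence $\partial_nz$ is the single group element

$$v_n:=\rho\varphi_\#(t_n)=\psi_\#(t_n).$$

*Step 2: for every left coset $uG_m$, the set $\{d_n:v_n\in uG_m\}$ has diameter at most $4/m$.* Let $d_n<d_{n'}$ belong to this set, and put $\eta=d_{n'}-d_n$. Choose $j\ge1$ with $2^{-j}\le\eta<2^{1-j}$. The interval $[d_n,d_{n'})$ contains a multiple $d_r$ of $2^{-j}$, and $r<2^j<2/\eta$.

The element $v_n^{-1}v_{n'}=\psi_\#(t_n^{-1}t_{n'})$ is represented by a loop that traverses $C_{2r}$ exactly once. It therefore survives the retraction onto $C_{2r}$. Since it belongs to $G_m$, we must have $m\le2r<4/\eta$. Thus $\eta<4/m$.

*Step 3: conclusion.* Suppose

$$z=b\prod_{i=1}^ku_ih_iu_i^{-1},\qquad b\in B_0,\quad h_i\in G_{m_i}\cap\ker\rho .$$

By (a) and (b), for all but finitely many $n$,

$$v_n=\partial_nz=\sum_{i=1}^k\rho(u_i)\,\partial_nh_i .$$

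By (c), each such $v_n$ belongs to one of the cosets $\rho(u_i)G_{m_i}$. By Step 2, all but finitely many dyadic rationals in $(0,1)$ are covered by $k$ closed intervals of lengths at most $4/m_1,\dots,4/m_k$. These intervals cover $[0,1]$, so $\sum_i1/m_i\ge1/4$. Therefore $z\notin N(1/4)$. ∎

Theorem C applied to $(\mathbb E,N_2)$ gives a two-dimensional Peano continuum with (SH) but not (π). This proves Theorem B. ∎
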